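\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\Du}{\mathcal S}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\FF}{\mathbf F}
\newcommand{\ud}{\underline d}
\newcommand{\ip}{\,\lrcorner\,}
\newcommand{\BMO}{{\rm BMO}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The magnetohydrodynamical system with $\BMO^{-1}$ data\\ in bounded non smooth domains}
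\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Koch--Tataru theorem for the magnetohydrodynamical system with no-slip and perfectly conducting boundary conditions, in bounded Lipschitz domains of $\R^3$ and in bounded $\mathscr C^1$ domains of $\R^n$, $n\ge4$. We also prove uniqueness in $\mathscr C([0,T);L^n)$. The main tool is a uniformly local estimate for the Stokes resolvent, valid in every bounded Lipschitz domain.
\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

A viscous, resistive, incompressible fluid filling $\Omega\subset\R^3$ is described by its velocity $u$, its pressure $\pi$ and the magnetic field $b$. Once the physical constants are normalised, these unknowns obey (see \cite{ST83})
\begin{equation}\label{mhd}\tag{MHD}
\left\{\begin{aligned}
\partial_tu-\Delta u+\nabla\pi+(u\cdot\nabla)u&=(\curl b)\times b,\\
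\partial_tb-\Delta b&=\curl(u\times b),\\
\dv u=\dv b&=0
\end{aligned}\right.\qquad\text{in }(0,T)\times\Omega .
\end{equation}
At a rigid, perfectly conducting wall with outer normal $\nu$ one imposes
\begin{equation}\label{bc}\tag{BC}
u=0,\qquad \nu\cdot b=0,\qquad \nu\times\curl b=0\qquad\text{on }(0,T)\times\partial\Omega,
\end{equation}
and the evolution starts from a given pair $(u_0,b_0)$.

Monniaux \cite{M25} extended this problem to every dimension $n\ge3$ by treating $b$ as a $2$-form; see Subsection~\ref{sec:form}. The equations commute with the dilations $(u,b)\mapsto\mu\,(u,b)(\mu^2t,\mu x)$, which preserve the $L^n$ norm of the data. In bounded $\mathscr C^1$ domains she constructed mild solutions in $\mathscr C([0,T);L^n)$, local in time for all data in $L^n$ and global for small ones \cite[Theorems 3.5 and 3.6]{M25}. She also observed that the proof adapts to Lipschitz domains when $n=3$. Uniqueness is not addressed there. See \cite{M21} for other boundary conditions, and \cite{D22} for existence and uniqueness in $\R^n$.

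In the whole space one can go far beyond $L^n$. Koch and Tataru \cite{KT01} solved the Navier--Stokes equations for small data in $\BMO^{-1}=\dv\BMO$, and \cite{MYZ07} did the same for \eqref{mhd}. In the larger critical space $\dot B^{-1}_{\infty,\infty}$ the Navier--Stokes equations are ill-posed \cite{BP08}. Under the no-slip condition, the critical results known to us are set in spaces with a finite integrability exponent: see for instance \cite{Am00} for smooth domains and \cite{T18,Ga26} for rough ones. The linear theory in rough domains has advanced considerably \cite{GS25,GS26,S26,BG25,L26}, but it concerns global norms. The argument of Koch and Tataru needs spatial localisation, which the pressure obstructs. Decay estimates for Stokes operators without explicit kernels have been studied in $\R^n$ \cite{T21,H26}.

We show that the Koch--Tataru theorem survives the presence of a rough boundary. Precise statements are given in Theorems~\ref{thm:global}, \ref{thm:local} and~\ref{thm:Ln}.

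\begin{thm}
Let $\Omega$ be a bounded Lipschitz domain in $\R^3$, or a bounded $\mathscr C^1$ domain in $\R^n$, $n\ge4$. Let $u_0=-\dv F_0$ modulo gradients and $b_0=dG_0$, where $F_0,G_0\in\BMO(\R^n)$ and $G_0=0$ outside $\Omega$.
\begin{enumerate}
\item If $F_0$ and $G_0$ are small in $\BMO$, there is a global mild solution, and it decays exponentially.
\item If $(u_0,b_0)$ is the sum of such small data and of arbitrary data in $L^n$, there is a local mild solution.
\item For data in $L^n$, these solutions belong to $\mathscr C([0,T);L^n)$ and are the only mild solutions in that class.
\end{enumerate}
\end{thm}

This contains the existence theorems of \cite{M25}. It gives global solutions for data that are arbitrarily large in $L^n$ and in each critical Besov space $B^{-1+n/m}_{m,\infty}$, $m<\infty$ (Remark~\ref{rem:data}). For $b_0=0$ it is a $\BMO^{-1}$ theorem for the Navier--Stokes equations with no-slip condition. We know of no earlier one, even in smooth domains.

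The proof has two steps. In Section~2 we bound local averages of the resolvent by weighted local averages of the force. The pressure is absorbed by working at a scale much larger than $|\lambda|^{-1/2}$ and using the Neumann problem. This idea comes from the $L^\infty$ theory of Abe--Giga--Hieber \cite{AGH15}, Geng--Shen \cite{GS26} and Shen \cite{S26}; here it is carried out in $L^2$, with weights, for forces in divergence form. The second step rests on the observation that, in the layer $\dist(x,\partial\Omega)\lesssim\sqrt t$, the Carleson condition follows from a bound of size $t^{-1/2}$. Away from this layer we compare with the flow in $\R^n$, which we treat as in \cite{KT01,AF17}.

We leave open the case of general Lipschitz domains in dimension $n\ge4$. Our $L^2$ estimate holds there, but the $L^m$ theory that we quote does not reach $m>n$.

\section{Functional analytic tools}

Throughout, $\Omega\subset\R^n$ is a bounded connected open set, and one of the following holds:
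\[
\text{(A) } n=3\text{ and $\Omega$ is Lipschitz;}\qquad\text{(B) } n\ge4\text{ and $\Omega$ is of class }\mathscr C^1 .
\]
Implicit constants depend only on $\Omega$ and on the exponents. Functions on $\Omega$ are extended by zero, and $\varrho(x)=\dist(x,\partial\Omega)$. The spectral parameter always satisfies
\[
|\arg\lambda|\le\tfrac{3\pi}4,\qquad|\lambda|\ge1,\qquad\text{and we write }\ell=|\lambda|^{-1/2}.
\]

\subsection{The Dirichlet--Stokes operator}

Let $\mathbb L^m_\sigma$ and $V$ be the closures of the solenoidal test fields in $L^m$ and in $H^1_0$. Let $\mathbb P$ be the Helmholtz projection and $S$ the operator of the form $\langle\nabla u,\nabla\phi\rangle$ on $V$. For a matrix field $F\in L^2$, we denote by $\nabla^*F\in V'$ the functional $\phi\mapsto\langle F,\nabla\phi\rangle$. Thus $\nabla^*F=-\dv F$ modulo gradients, where $(\dv F)_l=\sum_j\partial_jF_{jl}$. We use the following known facts.

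\begin{thm}
There is $m_0>n$, with $m_0=\infty$ in case {\rm(B)}, such that for $m_0'<m<m_0$:
\begin{itemize}
\item[\rm(S1)] if $m\ge2$, then $\|\nabla S^{-1}\nabla^*F\|_m\lesssim\|F\|_m$;
\item[\rm(S2)] $\mathbb P$ is bounded on $L^m$, $e^{-tS}$ is a bounded analytic $C_0$-semigroup on $\mathbb L^m_\sigma$, and $\|\nabla e^{-tS}u\|_m\lesssim t^{-1/2}\|u\|_m$.
\end{itemize}
\end{thm}

For (S1), see \cite{BS95} in case (A) and \cite{GSS94,DM04} in case (B). For (S2), see \cite{FMM98}, together with \cite{S12,T18} in case (A) and \cite{GS25} in case (B).

\subsection{Differential forms and the Maxwell operator}

We use the notation of \cite{McIM18,M25}. The operator $\delta$ has its maximal domain, and $\ud=\delta^*$ is the closure of $d$ defined on $\mathscr C_c^\infty$. Domains, kernels and ranges in $L^m$ are written ${\sf D}_m$, ${\sf N}_m$, ${\sf R}_m$. The range ${\sf R}_m(\ud)$ is closed and equals $dW^{1,m}_0$ \cite{MMM08,CMcI10}. The operator $D_\perp=\ud+\delta$ is self-adjoint in $L^2(\Omega,\Lambda)$.

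After decreasing $m_0>3$ in case (A), the following holds for $m_0'<m<m_0$. See \cite[Theorems 5.1 and 7.1]{McIM18} in case (A) and \cite[Theorem 2.2 and Corollary 2.3]{M25} in case (B).
\begin{itemize}
\item[(H)] $L^m(\Omega,\Lambda)={\sf N}_m(\delta)\oplus{\sf R}_m(\ud)$ with bounded projections, and $D_\perp$ has a bounded holomorphic functional calculus in $L^m$ on every bisector around $\R$.
\end{itemize}
We recall a consequence from \cite[Proposition 2.4]{M25}. If $m_0'<a\le c<m_0$ and $\sigma=\frac na-\frac nc<1$, then
\begin{equation}\label{eq:GN}
\|b\|_c\lesssim\|b\|_a^{1-\sigma}\bigl(\|b\|_a+\|\delta b\|_a\bigr)^\sigma,\qquad b\in{\sf R}_a(\ud)\cap{\sf D}_a(\delta).
\end{equation}
The argument covers case (A) as well. The potential operators of \cite{CMcI10} give $b=\delta Qb+\tilde b$ with $\|\tilde b\|_a\lesssim\|b\|_a$ and $\|\tilde b\|_{W^{1,a}}\lesssim\|b\|_a+\|\delta b\|_a$. Hence $b$ is the projection of $\tilde b$ on ${\sf R}(\ud)$, and the Gagliardo--Nirenberg inequality for $\tilde b$ gives \eqref{eq:GN}.

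Let $M$ be the operator of the form $\langle\delta b,\delta\phi\rangle$ on the $2$-forms in ${\sf R}_2(\ud)\cap{\sf D}_2(\delta)$. It is the part of $D_\perp^2$ in ${\sf R}_2(\ud)_{|\Lambda^2}$, and it is invertible because $\ud$ has closed range. For a $1$-form $G\in L^2$, $\ud G$ denotes the functional $\phi\mapsto\langle G,\delta\phi\rangle$.

\begin{lemma}\label{lem:maxwell}
Let $a,c,\sigma$ be as in \eqref{eq:GN}. There is $\mu>0$ such that, for all measurable $E,E'\subset\Omega$,
\[
\bigl\|1_E(\lambda+M)^{-1}\ud\,1_{E'}\bigr\|_{L^a\to L^c}\lesssim\ell^{1-\sigma}e^{-\mu\dist(E,E')/\ell}.
\]
\end{lemma}

\begin{proof}
The form $b=(\lambda+M)^{-1}\ud G=\ud(\lambda+D_\perp^2)^{-1}G$ is the $\Lambda^2$ component of $\frac12\sum_\pm(D_\perp\pm i\sqrt\lambda)^{-1}G$. By (H), $\|b\|_a\lesssim\ell\|G\|_a$. The form $\delta b$ is the projection of $D_\perp^2(\lambda+D_\perp^2)^{-1}G$ on ${\sf N}(\delta)$, so $\|\delta b\|_a\lesssim\|G\|_a$. Then \eqref{eq:GN} gives the claim without the exponential factor.

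For Lipschitz $\varphi$, the commutator $[D_\perp,\varphi]$ is a multiplication bounded by $C|\nabla\varphi|$. Conjugating the two resolvents by $e^{\mu\dist(\cdot,E')/\ell}$, with $\mu$ small, gives the claim for $a=c=2$. The conditions on $(a,c)$ allow us to move this pair slightly away from $(2,2)$, so the Riesz--Thorin theorem concludes.
\end{proof}

\subsection{Formulation of \eqref{mhd} in dimension $n\ge3$}\label{sec:form}

In \cite{M25}, $u$ is a $1$-form, $b$ is a $2$-form, and the problem reads
\begin{equation}\label{eq:forms}
\left\{\begin{aligned}
&\partial_tu-\Delta u+d\pi+(u\cdot\nabla)u=\delta b\ip b,\qquad\delta u=0,\\
&\partial_tb-\Delta b=d(u\ip b),\\
&u=0,\quad\nu\wedge b=0,\quad\nu\wedge\delta b=0\quad\text{on }\partial\Omega .
\end{aligned}\right.
\end{equation}
The signs of the quadratic terms (compare \cite{M21}) play no role below.

Identify $b=\sum_{j<k}b_{jk}e_j\wedge e_k$ with an antisymmetric matrix, and let $bb$ be its matrix square. With summation over repeated indices, $(\delta b\ip b)_l=-(\partial_jb_{jk})b_{kl}$. If $db=0$, then $b_{jk}\partial_jb_{kl}=-\frac12\partial_l|b|^2$, and therefore
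\begin{equation}\label{eq:stress}
\delta b\ip b=-\dv(bb)-\tfrac12\nabla|b|^2 .
\end{equation}
This holds whenever $b$ is closed and $b,\delta b\in L^2$, since then $b\in H^1_{\rm loc}$.

For $U=(u,b)$, $\tilde U=(\tilde u,\tilde b)$ and $\FF=(F,G)$ we set
\begin{gather*}
\HH_m=\mathbb L^m_\sigma\times{\sf R}_m(\ud)_{|\Lambda^2},\qquad\V=\{U\in\HH_2;\ u\in V,\ \delta b\in L^2\},\qquad\A=(S,M),\\
\D U=(\nabla u,\delta b),\qquad\D^*\FF=(\nabla^*F,\ud G)\in\V',\qquad N(U,\tilde U)=(u\otimes\tilde u+b\tilde b,\ u\ip\tilde b).
\end{gather*}
By \eqref{eq:stress}, the weak form of \eqref{eq:forms} is
\begin{equation}\label{eq:abstract}
\partial_tU+\A U=\D^*N(U,U).
\end{equation}
The conditions $db=0$ and $\nu\wedge b=0$ are built into $\HH_m$, and $\nu\wedge\delta b=0$ is the natural boundary condition.

Let $K(t)=e^{-t\A}\D^*$. There is $\omega>0$ such that, for $m_0'<a\le c<m_0$ and $t>0$,
\begin{equation}\label{eq:LpLq}
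\|e^{-t\A}\|_{\HH_a\to\HH_c}+\sqrt t\,\|K(t)\|_{L^a\to\HH_c}\lesssim t^{-\frac n2(\frac1a-\frac1c)}e^{-2\omega t}.
\end{equation}
Indeed, for $a=c$ and $t\le1$ this follows from (S2), (H) and duality. The Gagliardo--Nirenberg inequality, \eqref{eq:GN} and the semigroup law give the other pairs $(a,c)$. The invertibility of $\A$ in $\HH_2$ gives the exponential factor.

\subsection{Uniformly local estimates}

We fix exponents $p,q$ as follows:
\[
\text{(A) }\ 3<q<\min\{m_0,4\},\quad\tfrac32<p<\tfrac q2,\quad\tfrac3p-\tfrac3q<1;\qquad\text{(B) }\ q=4n,\quad p=\tfrac{3n}2 .
\]
In both cases $m_0'<p<\frac q2$, $n<q<m_0$ and $\sigma:=\frac np-\frac nq<1$.

We also need the De Giorgi--Nash estimate for the Neumann problem, obtained by flattening the boundary and reflecting. There is $\alpha_0>0$ with the following property. If $\varphi\in H^1(\Omega)$ is harmonic in $\Omega\cap B(x,R)$ with zero Neumann data on $\partial\Omega\cap B(x,R)$, and $2r\le R\lesssim1$, then
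\begin{equation}\label{eq:DG}
\operatorname*{osc}_{\Omega\cap B(x,r)}\varphi\lesssim(r/R)^{\alpha_0}R^{1-n/2}\|\nabla\varphi\|_2 .
\end{equation}
Put $\alpha=\min\{\frac{\alpha_0}2,\frac14\}$. For $x\in\R^n$ define local averages and their Peetre-type maximal function by
\[
W_{a,r}f(x)=\Bigl(r^{-n}\int_{B(x,r)}|f|^a\Bigr)^{1/a},\qquad[f]_{a,r}(x)=\sup_{y\in\R^n}\Bigl(1+\frac{|x-y|}r\Bigr)^{-\alpha}W_{a,r}f(y).
\]
For $r\le r'$, averaging gives $W_{a,r'}f(x)\lesssim\sup_{B(x,r')}W_{a,r}f$. Consequently
\begin{equation}\label{eq:scales}
\begin{gathered}
{}[f]_{a,r}\le(r'/r)^{n/a}[f]_{a,r'},\qquad[f]_{a,r'}\lesssim(r'/r)^\alpha[f]_{a,r},\\
[f]_{a,r}(y)\le(1+|x-y|/r)^\alpha[f]_{a,r}(x).
\end{gathered}
\end{equation}

\begin{theorem}[The local resolvent estimate]\label{thm:res}
There is $\kappa\in(0,1)$ such that, for $\ell\le r\le1$ and $\FF\in L^p(\Omega)$,
\[
\bigl[(\lambda+\A)^{-1}\D^*\FF\bigr]_{q,r}\lesssim\ell\,(r/\ell)^\kappa\,[\FF]_{p,r}\qquad\text{on }\R^n .
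\]
\end{theorem}

If $p<2$, the operator is extended from $L^2$ to $L^p$ by means of this estimate. To compare with the whole space, let $\D_0^*(F,G)=(-\dv F,dG)$ in the sense of distributions on $\R^n$, and let
\[
\mathcal R(F,G)=(\tilde F,G),\qquad\tilde F_{jl}=\Delta^{-1}\sum_k\bigl(\partial_j\partial_kF_{kl}-\partial_l\partial_kF_{kj}\bigr).
\]
The matrix $\tilde F$ is antisymmetric, and $\dv\tilde F-\dv F$ is a gradient. The kernel $k_t$ of $\D_0^*e^{t\Delta}\mathcal R$ consists of first derivatives of the Oseen and heat kernels, so
\begin{equation}\label{eq:kernel}
|k_t(x)|+t\,|\partial_tk_t(x)|\lesssim(\sqrt t+|x|)^{-n-1}.
\end{equation}

\begin{corollary}\label{cor:K}
\begin{itemize}
\item[\rm(i)] If $\sqrt t\le r\le1$, then $[K(t)\FF]_{q,r}\lesssim t^{-1/2}(r/\sqrt t)^\kappa[\FF]_{p,r}$.
\item[\rm(ii)] Let $B$ be a ball of radius $r\le1$ with $10B\subset\Omega$, and let $\FF\in L^p$ be supported in $4B$. If $0<\tau\le t\le r^2$, then
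\[
W_{q,\sqrt t}\bigl(K(\tau)\FF-k_\tau*\FF\bigr)\lesssim\tau^{-1/2}(\sqrt\tau/r)^\alpha\,r^{-n}\|\FF\|_1\qquad\text{on }B .
\]
\end{itemize}
\end{corollary}

The proofs use the following standard geometry. There are $r_0,c_0>0$ such that every ball $B$ of radius $\rho\le r_0$ meeting $\Omega$ has a \emph{patch} $P$, with $\Omega\cap B\subset P\subset\Omega\cap c_0B$. We take $P=B$ if $B\subset\Omega$; otherwise $P$ is the part of a coordinate cylinder lying above the graph of $\partial\Omega$. Patches are star-shaped with respect to a ball of radius $\simeq\rho$. Hence the Poincar\'e--Sobolev inequalities, the Ne\v cas inequality and the bounds for the Bogovski\u\i{} operator $\mathcal B_P$ hold on them with scale-invariant constants \cite{Gal11}. Moreover,
\begin{equation}\label{eq:volume}
|B(x,R)\cap\{\varrho<h\}|\lesssim R^{n-1}h .
\end{equation}

The first lemma is a solid form of the Rellich estimate of Jerison and Kenig \cite{JK81}. We prove it by translations, in the manner of Savar\'e \cite{Sa98}.

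\begin{lemma}\label{lem:layer}
Let $\psi\in H^1(\Omega)$ and $g\in L^2(\Omega)$ satisfy
\begin{equation}\label{eq:neumann}
\langle\nabla\psi,\nabla\zeta\rangle=-\langle g,\zeta\rangle\qquad\text{for all }\zeta\in H^1(\Omega).
\end{equation}
Let $B$ be a ball centred on $\partial\Omega$, of radius $\rho\le r_0/2$, and let $0<h\le\rho$. Then
\[
\|\nabla\psi\|_{L^2(B\cap\{\varrho<h\})}\lesssim(h/\rho)^{1/2}X,\qquad X:=\|\nabla\psi\|_{L^2(2c_0B)}+\rho\|g\|_{L^2(2c_0B)} .
\]
\end{lemma}

\begin{proof}
We may assume that $\psi$ is real and has mean zero on the patch of $2B$. Near $B$, $\Omega$ coincides with a Lipschitz epigraph $\Gamma$ in the direction $e_n$. Take a cutoff $\eta\in\mathscr C_c^\infty(2B)$ equal to $1$ on $B$, and put
\[
\varphi=\eta\psi,\qquad f=-\eta g-\nabla\eta\cdot\nabla\psi,\qquad H=\psi\nabla\eta .
\]
Then $\int_\Gamma\nabla\varphi\cdot\nabla\zeta=\int_\Gamma(f\zeta+H\cdot\nabla\zeta)$ for all $\zeta\in H^1(\Gamma)$. By Poincar\'e's inequality,
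\[
\|\nabla\varphi\|_2+\|H\|_2+\rho\|f\|_2+\rho\|\nabla H\|_2\lesssim X .
\]
Write $\varphi_h=\varphi(\cdot+he_n)$, $H_h=H(\cdot+he_n)$ and $L=\Gamma\setminus(\Gamma+he_n)$. Testing with $\zeta=\varphi-\varphi_h$ gives
\[
\tfrac12\int_L|\nabla\varphi|^2\le\int_\Gamma\nabla\varphi\cdot\nabla\zeta=\int_\Gamma f\zeta+\int_LH\cdot\nabla\varphi+\int_\Gamma(H_h-H)\cdot\nabla\varphi_h .
\]
The first and third terms on the right are $O(hX^2/\rho)$. Integration along vertical lines gives $\int_L|H|^2\le2h\|H\|_2\|\nabla H\|_2\lesssim hX^2/\rho$. Hence $\int_L|\nabla\varphi|^2\lesssim hX^2/\rho$. Replacing $h$ by $Ch$ proves the lemma.
\end{proof}

Next we solve the divergence equation by a field that is a gradient outside a layer of width comparable to $\ell$.

\begin{lemma}\label{lem:test}
There is $L_0\ge1$ with the following property. Let $L_0\ell\le r\le1$, and let $g\in L^2(\Omega)$ have mean zero and be supported in $B(x,r)$. Then there are $\psi\in H^1(\Omega)$ and $v\in H^1_0(\Omega)^n$ with $\dv v=g$ such that $E=|\nabla v|+\ell^{-1}|v-\nabla\psi|$ satisfies
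\[
\int_\Omega|f|\,E\lesssim(r/\ell)^{1/2}\,r^{n/2}\|g\|_2\,[f]_{2,r}(x)\qquad\text{for all }f\in L^2(\Omega).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: decay.} Let $\psi$ solve \eqref{eq:neumann}. Sobolev's inequality gives $\|\nabla\psi\|_2\lesssim r\|g\|_2$. Let $R\ge2r$, and let $H\in L^2$ vanish on $B(x,R)$. Solve $\langle\nabla\varphi,\nabla\zeta\rangle=\langle H,\nabla\zeta\rangle$ for all $\zeta\in H^1(\Omega)$. Since $g$ has mean zero, \eqref{eq:DG} yields
\[
|\langle H,\nabla\psi\rangle|=|\langle g,\varphi\rangle|\lesssim r\|g\|_2\,(r/R)^{n/2-1+\alpha_0}\|H\|_2 .
\]
Let $A_0=\Omega\cap B(x,2r)$ and $A_k=\Omega\cap B(x,2^{k+1}r)\setminus B(x,2^kr)$ for $k\ge1$. Only nonempty $A_k$ are considered, so that $R:=2^kr\lesssim1$. On the $R/2$-neighbourhood $\tilde A_k$ of $A_k$ we have obtained
\begin{equation}\label{eq:decay}
\|\nabla\psi\|_{L^2(\tilde A_k)}+R\|g\|_{L^2(\tilde A_k)}\lesssim\eta_k:=2^{-k(n/2-1+\alpha_0)}\,r\|g\|_2 .
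\end{equation}

\emph{Step 2: construction of $v$.} Let $\chi$ be a Lipschitz function of $\varrho$, equal to $0$ for $\varrho\le\ell$ and to $1$ for $\varrho\ge2\ell$, with $|\nabla\chi|\le\ell^{-1}$. Let $(\zeta_i)$ be a standard partition of unity on $\overline\Omega$, subordinate to balls of radius $\ell$ with patches $P_i$. The functions $g_i=\dv\bigl(\zeta_i(1-\chi)\nabla\psi\bigr)$ have mean zero by \eqref{eq:neumann}, and $|g_i|\lesssim(\ell^{-1}|\nabla\psi|+|g|)1_{P_i}$. Set
\[
v=\chi\nabla\psi+\sum_i\mathcal B_{P_i}g_i .
\]
By interior regularity $v\in H^1_0$, and $\dv v=g$. The terms of the sum are supported in $\{\varrho\le C\ell\}$, and the $L^2$ norms of $\nabla\mathcal B_{P_i}g_i$ and $\ell^{-1}\mathcal B_{P_i}g_i$ are $O(\|g_i\|_2)$.

\emph{Step 3: summation.} Fix $k$. Let $h_j=2^j\ell$ for $0\le j\le J$, where $h_J\le R<2h_J$. Split $A_k$ into the sets $A_{k,j}=A_k\cap\{h_j\le\varrho<2h_j\}$, dropping the lower bound for $j=0$ and the upper bound for $j=J$. Let $A_k'$ be the $R/4$-neighbourhood of $A_k$. Use Step 2 and the interior $H^2$ estimate for $\psi$ on balls of radius a small multiple of $h_j$. If $L_0$ is large, this gives
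\[
\|E\|_{L^2(A_{k,j})}\lesssim h_j^{-1}\|\nabla\psi\|_{L^2(A_k'\cap\{\varrho<Ch_j\})}+\|g\|_{L^2(A_k')},
\]
where the restriction $\varrho<Ch_j$ is omitted for $j=J$. If $h_j\ll R$, we cover $A_k'\cap\{\varrho<Ch_j\}$ by boundedly many boundary balls of radius a small multiple of $R$ and apply Lemma~\ref{lem:layer}. In all cases, \eqref{eq:decay} gives
\[
\|E\|_{L^2(A_{k,j})}\lesssim(h_jR)^{-1/2}\eta_k .
\]
By \eqref{eq:volume}, $A_{k,j}$ is covered by $O(r^{-n}R^{n-1}\max\{h_j,r\})$ balls of radius $r$. Hence
\[
\|f\|_{L^2(A_{k,j})}\lesssim\bigl(R^{n-1}\max\{h_j,r\}\bigr)^{1/2}\,2^{k\alpha}[f]_{2,r}(x).
\]
We have $R^{n/2-1}\eta_k=2^{-k\alpha_0}r^{n/2}\|g\|_2$ and $\sum_j(\max\{h_j,r\}/h_j)^{1/2}\lesssim(r/\ell)^{1/2}+k$. Therefore
\[
\int_\Omega|f|E\lesssim r^{n/2}\|g\|_2[f]_{2,r}(x)\sum_{k\ge0}2^{-k(\alpha_0-\alpha)}\bigl((r/\ell)^{1/2}+k\bigr),
\]
and the lemma follows because $\alpha<\alpha_0$.
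\end{proof}

The next estimate holds, with the same proof, in every bounded Lipschitz domain of dimension $n\ge3$.

\begin{proposition}\label{prop:L2}
Let $F\in L^2$, $u=(\lambda+S)^{-1}\nabla^*F$ and $e=\ell^{-1}|u|+|\nabla u|$. Then $[e]_{2,r}\lesssim[F]_{2,r}$ for $\ell\le r\le1$.
\end{proposition}

\begin{proof}
Let $L\ge L_0$ be a constant, to be chosen. If $\ell\ge1/L$, then $[f]_{2,r}(x)\simeq(1+|x|)^{-\alpha}\|f\|_2$ for all $f\in L^2(\Omega)$, and the claim is the energy inequality. Otherwise \eqref{eq:scales} allows us to assume $r\ge L\ell$.

Fix $x$ and write $[\,\cdot\,]$ for $[\,\cdot\,]_{2,r}(x)$. Take a cutoff $\eta\in\mathscr C_c^\infty(B(x,r))$ equal to $1$ on $B(x,r/2)$. Apply Lemma~\ref{lem:test} to $g=\dv(\eta^2u)=2\eta\nabla\eta\cdot u$, which satisfies $\|g\|_2\lesssim\ell\,r^{n/2-1}[e]$. Then $\eta^2u-v\in V$ is an admissible test field. Since $\langle u,\nabla\psi\rangle=0$, we find
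\begin{align*}
\lambda\int\eta^2|u|^2+\int\eta^2|\nabla u|^2={}&\langle F,\nabla(\eta^2u)\rangle-\langle\nabla u,2\eta\nabla\eta\otimes u\rangle\\
&+\lambda\langle u,v-\nabla\psi\rangle+\langle\nabla u-F,\nabla v\rangle .
\end{align*}
The modulus of the left side dominates $\int\eta^2e^2$. The first two terms on the right are $O(r^n[F][e])$ and $O(r^n\frac\ell r[e]^2)$. The last two are bounded by
\[
\int(e+|F|)E\lesssim r^n(\ell/r)^{1/2}[e]\bigl([e]+[F]\bigr).
\]
Thus $W_{2,r/2}e(x)^2\lesssim[F][e]+L^{-1/2}[e]^2$ at every point $x$. By the last inequality in \eqref{eq:scales}, we may take the weighted supremum and replace the left side by $[e]^2$. This quantity is finite, so the last term is absorbed when $L$ is large.
\end{proof}

To change exponents we use a routine localisation of (S1).

\begin{lemma}\label{lem:reg}
Let $2\le m<m_0$ and $\frac1s=\frac1m+\frac1n$. Let $f\in L^2\cap L^s$, $F\in L^m$ and $w=(\lambda+S)^{-1}(\mathbb Pf+\nabla^*F)$. Then
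\[
W_{m,\ell}\nabla w\lesssim W_{2,C\ell}\nabla w+\ell\,W_{s,C\ell}f+W_{m,C\ell}F .
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $W_{s,C\ell}\nabla w$ in place of $W_{2,C\ell}\nabla w$, and to iterate until the exponent falls below $2$.

Let $B$ be a ball of radius $\rho\simeq\ell$, $\rho\le r_0$, with patch $P$. Let $\theta\in\mathscr C_c^\infty(B)$ be a cutoff equal to $1$ on $\frac12B$. Let $c$ be the mean of $w$ on $P$ if $P=B$, and $c=0$ otherwise. With norms taken on $P$,
\[
\|w-c\|_m+\rho^{-1}\|w-c\|_s\lesssim\|\nabla w\|_s .
\]
Constants are gradients, so $\lambda(w-c)-\Delta w+\nabla\pi=f-\dv F$ in $P$ for some $\pi$ of mean zero. The Ne\v cas inequality gives $\|\pi\|_s\lesssim Z:=\|\nabla w\|_s+\|F\|_s+\rho\|f\|_s$.

Put $z=\mathcal B_P(\nabla\theta\cdot(w-c))$, so that $\|\nabla z\|_m\lesssim\rho^{-1}Z$. Then $\tilde w=\theta(w-c)-z$ belongs to $V$ and solves $S\tilde w=\mathbb P\tilde f+\nabla^*\tilde F$, where
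\begin{gather*}
\tilde F=\theta F+\nabla\theta\otimes(w-c)-\nabla z,\\
|\tilde f|\lesssim\bigl(|f|+|\lambda||w-c|+\rho^{-1}(|\nabla w|+|F|+|\pi|)\bigr)1_P .
\end{gather*}
Since $L^s\subset W^{-1,m}$, (S1) gives $\|\nabla\tilde w\|_m\lesssim\|F\|_{L^m(P)}+\rho^{-1}Z$. As $\nabla w=\nabla\tilde w+\nabla z$ on $\frac12B$, a finite covering concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
For the magnetic component, split $G$ along a grid of cubes of side $r$ and apply Lemma~\ref{lem:maxwell} with $(a,c)=(p,q)$. This gives the estimate with $\kappa=\sigma$. It remains to treat $u=(\lambda+S)^{-1}\nabla^*F$, with $F\in L^2\cap L^p$.

\emph{Case} (B). Proposition~\ref{prop:L2} and Lemma~\ref{lem:reg} give $\ell^{-1}[u]_{2,\ell}+[\nabla u]_{p,\ell}\lesssim[F]_{p,\ell}$. As $p>n$, Sobolev's inequality yields $[u]_{q,\ell}\lesssim\ell[F]_{p,\ell}$. By \eqref{eq:scales}, the claim holds with $\kappa=\alpha+\frac np\le\frac{11}{12}$.

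\emph{Case} (A). Here $p<2<q$. Write $F=\sum F_i$, where the $F_i$ are the restrictions of $F$ to a grid of cubes of diameter $\ell$ and centres $y_i$. Let $B_i=B(y_i,C\ell)$. For $f\in L^2$ let $w=(\bar\lambda+S)^{-1}\mathbb Pf$. Lemma~\ref{lem:reg} applies with $m=p'<3$, and $s\le q'$ because $\sigma<1$. Thus
\[
|\langle F_i,\nabla w\rangle|\lesssim\|F_i\|_p\Bigl(\ell^{\frac n2-\frac np}\|\nabla w\|_{L^2(B_i)}+\ell^{1-\sigma}\|f\|_{L^{q'}(B_i)}\Bigr).
\]
By the Hahn--Banach theorem there are $F_i'$ and $z_i$, supported in $B_i$, with
\[
\|F_i'\|_2\lesssim\ell^{\frac n2-\frac np}\|F_i\|_p,\qquad\|z_i\|_q\lesssim\ell^{1-\sigma}\|F_i\|_p,
\]
such that $\langle F_i,\nabla w\rangle=\langle F_i',\nabla w\rangle+\langle z_i,f\rangle$ for all $f$. Summing, we get $u=u'+z$, where $z=\sum z_i$, $F'=\sum F_i'$ and $u'=(\lambda+S)^{-1}\nabla^*F'$. The $B_i$ have bounded overlap, and $p$-summable sequences are $2$- and $q$-summable. Hence
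\[
[F']_{2,r}\lesssim(r/\ell)^{\frac np-\frac n2}[F]_{p,r},\qquad[z]_{q,r}\lesssim\ell\,(r/\ell)^\sigma[F]_{p,r}.
\]
The Gagliardo--Nirenberg inequality on balls of radius $r$ and Proposition~\ref{prop:L2} give $[u']_{q,r}\lesssim\ell(r/\ell)^{\frac n2-\frac nq}[F']_{2,r}$. The claim follows with $\kappa=\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
Let $\Gamma_t$ be the boundary of $\{|\lambda|>1/t,\ |\arg\lambda|<\frac{3\pi}4\}$. Then
\begin{equation}\label{eq:contour}
K(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}(\lambda+\A)^{-1}\D^*\,d\lambda ,
\end{equation}
and (i) follows from Theorem~\ref{thm:res}.

For (ii) we may assume $\FF\in\mathscr C_c^\infty(4B)$. Let $\lambda\in\Gamma_\tau$, so that $\ell\le\sqrt\tau$, and put $\mathbf a=(\lambda-\Delta)^{-1}\mathcal R\FF$ on $\R^n$. The symbol of $\lambda(\lambda-\Delta)^{-1}\mathcal R$ satisfies the Mikhlin conditions of every order, uniformly in $\lambda$. Hence $|\nabla^j\mathbf a|\lesssim\ell^2r^{-n-j}\|\FF\|_1$ outside $5B$.

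Take a cutoff $\theta\in\mathscr C_c^\infty(6B)$ equal to $1$ on $5B$. Then $\FF'=(\lambda-\Delta)((\theta-1)\mathbf a)$ vanishes on $5B$, and $|\FF'|\lesssim r^{-n}\|\FF\|_1$. The first component of $\theta\mathbf a$ is antisymmetric. So $\D_0^*(\theta\mathbf a)$ is a smooth, compactly supported element of $\V$, on which $\A$ acts as $-\Delta$. Therefore
\[
(\lambda+\A)\D_0^*(\theta\mathbf a)=\D^*(\mathcal R\FF+\FF')=\D^*(\FF+\FF').
\]
It follows that $(\lambda+\A)^{-1}\D^*\FF-\D_0^*\mathbf a=-(\lambda+\A)^{-1}\D^*\FF'$ on $5B$. Apply Theorem~\ref{thm:res} at scale $\ell$. At points of $2B$, the average $W_{q,\ell}$ of the last function is at most
\[
C\ell\,[\FF']_{p,\ell}\lesssim\ell\,(\ell/r)^\alpha r^{-n}\|\FF\|_1 .
\]
The same bound then holds for $W_{q,\sqrt t}$ on $B$. Integrating over $\Gamma_\tau$ proves (ii).
\end{proof}

\section{Existence results in critical spaces}

\subsection{Mild solutions}

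Let $\BMO^{-1}_\Omega$ be the space of all $U_0=\D^*(F_0,G_0)\in\V'$ such that $F_0,G_0\in\BMO(\R^n)$ and $G_0=0$ outside $\Omega$. Its norm is the infimum of $\|F_0\|_{\BMO}+\|G_0\|_{\BMO}$ over such representations. No boundary condition is imposed on $F_0$, so the restriction to $\Omega$ of any element of $\BMO^{-1}(\R^n)$ is an admissible velocity.

\begin{remark}\label{rem:data}
We have $\HH_n\hookrightarrow\BMO^{-1}_\Omega$. Indeed, take $F_0=\nabla(-\Delta)^{-1}u_0$, write $b_0=dG_0$ with $G_0\in W^{1,n}_0$, and use $\dot W^{1,n}\subset\BMO$.

The new space is much larger. Let $0\ne\chi\in\mathscr C_c^\infty(\Omega)$, $\chi_j=\chi\sin(jx_1)$, and
\[
u_0=\epsilon\,(\partial_2\chi_j,-\partial_1\chi_j,0,\dots,0),\qquad b_0=\epsilon\,d(\chi_je_2).
\]
These data have norm $O(\epsilon)$ in $\BMO^{-1}_\Omega$, uniformly in $j$. For large $j$ their norm is comparable to $\epsilon j$ in $L^n$, and to $\epsilon j^{n/m}$ in $B^{-1+n/m}_{m,\infty}$.
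\end{remark}

The magnetic field need not be bounded near $\partial\Omega$, even for $t>0$. We therefore replace the pointwise values in the norms of \cite{KT01} by averages. For $0<T\le\infty$, $T_1=\min\{T,1\}$ and $f\ge0$, let
\[
\|f\|_{\mathcal C_T}=\sup_{0<t<T_1}t\,\|f(t)\|_\infty+\sup_{x\in\R^n,\ r^2\le T_1}r^{-n}\int_0^{r^2}\!\!\int_{B(x,r)}f(t,y)\,dy\,dt .
\]
The Banach spaces $\X_T\subset\mathscr C((0,T);\HH_q)$ and $\Y_T\subset\mathscr C((0,T);L^{q/2})$ are defined by the norms
\begin{align*}
\|U\|_{\X_T}&=\bigl\|(W_{q,\sqrt t}\,U(t))^2\bigr\|_{\mathcal C_T}^{1/2}+\sup_{1\le t<T}e^{\omega t}\|U(t)\|_q,\\
\|\FF\|_{\Y_T}&=\bigl\|W_{q/2,\sqrt t}\,\FF(t)\bigr\|_{\mathcal C_T}+\sup_{1\le t<T}e^{\omega t}\|\FF(t)\|_{q/2}.
\end{align*}
The last terms are omitted when $T\le1$. Put $\gamma=\frac12(1-\frac nq)\in(0,\frac12)$. H\"older's inequality gives
\begin{gather}
\|N(U,\tilde U)\|_{\Y_T}\lesssim\|U\|_{\X_T}\|\tilde U\|_{\X_T},\label{eq:product}\\
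\|U\|_{\X_T}\lesssim|U|_T:=\sup_{0<t<T}t^\gamma\|U(t)\|_q\qquad\text{if }T\le1.\label{eq:kato}
\end{gather}
A \emph{mild solution} of \eqref{eq:forms} with data $U_0$ is a solution of
\begin{equation}\label{eq:mild}
U(t)=e^{-t\A}U_0+\Du N(U,U)(t),\qquad\Du\FF(t):=\lim_{\epsilon\to0}\int_\epsilon^tK(t-s)\FF(s)\,ds .
\end{equation}
The two linear estimates that we need are proved in the Appendix. Their constants do not depend on $T$.

\begin{lemma}\label{lem:data}
There is $C_0$ such that $\|e^{-t\A}U_0\|_{\X_T}\le C_0\|U_0\|_{\BMO^{-1}_\Omega}$.
\end{lemma}

\begin{lemma}\label{lem:duhamel}
For $\FF\in\Y_T$, the limit in \eqref{eq:mild} exists in $L^q$, and $\|\Du\FF\|_{\X_T}\lesssim\|\FF\|_{\Y_T}$. Moreover, $\Du\FF(t)\to0$ in ${\sf D}_2(\A)'$ as $t\to0$.
\end{lemma}

In particular, a mild solution in $\X_T$ tends to $U_0$ in ${\sf D}_2(\A)'$. By \eqref{eq:product}, there is $C_1$ such that
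\begin{equation}\label{eq:bilinear}
\|\Du N(U,\tilde U)\|_{\X_T}\le C_1\|U\|_{\X_T}\|\tilde U\|_{\X_T}.
\end{equation}
We set $\varepsilon=(8C_0C_1)^{-1}$.

\subsection{Global existence}

\begin{theorem}\label{thm:global}
Assume {\rm(A)} or {\rm(B)}, and let $\|U_0\|_{\BMO^{-1}_\Omega}\le\varepsilon$. Then \eqref{eq:forms} has a mild solution $U\in\X_\infty$ with data $U_0$, and
\[
\|U\|_{\X_\infty}\le2C_0\|U_0\|_{\BMO^{-1}_\Omega}.
\]
The map $U_0\mapsto U$ is Lipschitz continuous. The solution is unique among the mild solutions in $\X_T$, $0<T\le\infty$, that satisfy $\|U\|_{\X_\tau}<(2C_1)^{-1}$ for some $\tau>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:data} and \eqref{eq:bilinear}, the right side of \eqref{eq:mild} maps the closed ball of radius $2C_0\|U_0\|_{\BMO^{-1}_\Omega}$ of $\X_\infty$ into itself. It is a contraction of ratio $\frac12$ on the ball of radius $(4C_1)^{-1}$. This gives existence and Lipschitz dependence.

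Two solutions as in the last assertion coincide on some interval $(0,\tau)$, by \eqref{eq:bilinear}. Afterwards they are locally bounded in $L^q$. By \eqref{eq:LpLq}, $\|K(t)\|_{L^{q/2}\to L^q}\lesssim t^{\gamma-1}$, which is integrable near $0$. The singular Gronwall lemma shows that they coincide on $(0,T)$.
\end{proof}

\subsection{Local existence}

\begin{theorem}\label{thm:local}
Assume {\rm(A)} or {\rm(B)}. Let $U_0\in\BMO^{-1}_\Omega$ be at distance less than $\varepsilon$ from $\HH_n$. Then, for some $T>0$, \eqref{eq:forms} has a mild solution with data $U_0$ and $\|U\|_{\X_T}\le(4C_1)^{-1}$. It is unique in the sense of Theorem~\ref{thm:global}.
\end{theorem}

\begin{proof}
Since $\HH_q$ is dense in $\HH_n$, there is $U_1\in\HH_q$ with $\|U_0-U_1\|_{\BMO^{-1}_\Omega}<\varepsilon$. By Lemma~\ref{lem:data} and \eqref{eq:kato},
\[
\|e^{-t\A}U_0\|_{\X_T}\le C_0\|U_0-U_1\|_{\BMO^{-1}_\Omega}+CT^\gamma\|U_1\|_q\le(8C_1)^{-1}
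\]
for small $T$. The previous proof now applies in $\X_T$.
\end{proof}

\subsection{Regularity and uniqueness}

We first check that our solutions are weak solutions in the usual sense for positive times. In particular, they satisfy the no-slip condition in the sense of traces.

\begin{proposition}
Every mild solution $U\in\X_T$ belongs to $L^2_{\rm loc}((0,T);\V)$ and satisfies \eqref{eq:abstract} in $L^2_{\rm loc}((0,T);\V')$.
\end{proposition}

\begin{proof}
Fix $t_0\in(0,T)$. On an interval $I=[t_0,t_0+\tau]$, with $\tau$ locally uniform in $t_0$, $U$ is the limit in $\mathscr C(I;\HH_q)$ of the Picard iterates $U^k$ with data $U(t_0)$ at time $t_0$. We start from $U^0=0$.

Let $\vartheta=n/q<1$. For $Z\in\V\cap L^q$, write the Lorentz force in the form $\delta b\ip b$. This is legitimate by \eqref{eq:stress} and the density of solenoidal test fields in the solenoidal part of $W^{1,m}_0$. The inequality $\|u\|_{2q/(q-2)}\lesssim\|u\|_2^{1-\vartheta}\|\nabla u\|_2^\vartheta$ then gives, for $\Phi\in\V$,
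\[
|\langle\D^*N(Z,Z),\Phi\rangle|\lesssim\|Z\|_q\Bigl(\|Z\|_2^{1-\vartheta}\|\D Z\|_2^\vartheta\|\D\Phi\|_2+\|\D Z\|_2\|\Phi\|_2^{1-\vartheta}\|\D\Phi\|_2^\vartheta\Bigr).
\]
By induction, $U^k\in L^2(I;\V)$. The iterates are bounded in $L^\infty(I;L^q)$, so the energy identity and Young's inequality give
\[
\int_I\|\D U^{k+1}\|_2^2\le\tfrac12\int_I\|\D U^k\|_2^2+C,
\]
with $C$ independent of $k$. Hence $U\in L^2(I;\V)$ and $\D^*N(U,U)\in L^2(I;\V')$. Equation \eqref{eq:abstract} then follows from \eqref{eq:mild}.
\end{proof}

For $U\in\mathscr C([0,T);\HH_n)$, the integral in \eqref{eq:mild} converges absolutely in $L^{n/2}$, by \eqref{eq:LpLq}. By \eqref{eq:stress}, the solutions of \cite{M25} satisfy \eqref{eq:mild}.

For the Navier--Stokes equations, uniqueness in this class is due to \cite{FLT00} in $\R^3$ and to \cite{M02} in three-dimensional Lipschitz domains. We follow the Lorentz space argument of Meyer \cite{Me99}.

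\begin{theorem}\label{thm:Ln}
Assume {\rm(A)} or {\rm(B)}, and let $U_0\in\HH_n$. The solutions given by Theorems~\ref{thm:global} and~\ref{thm:local} belong to $\mathscr C([0,T);\HH_n)$. For every $T\in(0,\infty]$, this space contains at most one mild solution with data $U_0$.
\end{theorem}

\begin{proof}
\emph{Continuity.} We use Kato's iteration \cite{K84}. Apply \eqref{eq:LpLq} with $(a,c)=(\frac q2,q)$, and with $\frac1a=\frac1n+\frac1q$, $c=n$. In both cases the bound for $K(t)$ is $t^{\gamma-1}$. With the norm of \eqref{eq:kato}, we obtain
\[
|\Du N(U,\tilde U)|_\tau\lesssim|U|_\tau|\tilde U|_\tau,\qquad\sup_{t<\tau}\|\Du N(U,\tilde U)\|_n\lesssim|U|_\tau\sup_{t<\tau}\|\tilde U\|_n ,
\]
and the same with $U$ and $\tilde U$ exchanged on the right. By density, $|e^{-t\A}U_0|_\tau\to0$ as $\tau\to0$. So, for small $\tau$, the Picard iterates converge in $\mathscr C([0,\tau];\HH_n)$ to a mild solution whose norm $|\cdot|_\tau$ is as small as we wish. By \eqref{eq:kato} and uniqueness in $\X_\tau$, this is our solution. For $t>0$, continuity in $\HH_n$ follows from continuity in $\HH_q$.

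\emph{Uniqueness.} Choose $\frac n2<c_-<n<c_+<m_0$. Real interpolation in \eqref{eq:LpLq} gives
\[
\|K(t)\|_{L^{n/2,\infty}\to L^{c_\pm}}\lesssim t^{-\frac32+\frac n{2c_\pm}},\qquad\|K(t)\|_{L^{n,\infty}\to L^{n,\infty}}\lesssim t^{-\frac12}.
\]
Suppose that $\sup_s\|\FF(s)\|_{n/2,\infty}\le1$, and let $\mu>0$. Split $\Du\FF(t)$ according to whether $t-s<\mu^{-2}$ or not. The two parts have norms $O(\mu^{1-n/c_-})$ in $L^{c_-}$ and $O(\mu^{1-n/c_+})$ in $L^{c_+}$. Chebyshev's inequality gives $|\{|\Du\FF(t)|>\mu\}|\lesssim\mu^{-n}$. Thus $\Du$ maps $L^\infty_tL^{n/2,\infty}$ boundedly into $L^\infty_tL^{n,\infty}$.

Let $U_1,U_2\in\mathscr C([0,T'];\HH_n)$, $T'<T$, be mild solutions with the same data. Their difference satisfies $Z=\Du(N(U_1,Z)+N(Z,U_2))$. Given $\eta>0$, continuity on a compact interval allows us to write $U_i=U_i'+U_i''$, with $\sup_t\|U_i'\|_n\le\eta$ and $|U_i''|\le C_\eta$. Then
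\[
\sup_{t<\tau}\|Z\|_{n,\infty}\lesssim(\eta+C_\eta\sqrt\tau)\sup_{t<\tau}\|Z\|_{n,\infty}.
\]
Choosing $\eta$ and then $\tau$ small gives $Z=0$ on $[0,\tau]$. Repeating this with the same $\tau$ covers $[0,T']$.
\end{proof}

\appendix

\section{Deferred proofs}

\subsection{Reduction to interior balls}

We call a ball $B$ of radius $r$ \emph{interior} if $10B\subset\Omega$ and $r^2\le T_1$.

\begin{lemma}\label{lem:interior}
Let $w(t,y)=W_{q,\sqrt t}\,U(t)(y)$, where $U(t)$ vanishes outside $\Omega$. Suppose that $w\le t^{-1/2}$ for $t<T_1$, and that $\int_0^{r^2}\!\int_Bw^2\le r^n$ for all interior balls. Then $\|w^2\|_{\mathcal C_T}\lesssim1$.
\end{lemma}

\begin{proof}
Let $B$ be any ball of radius $r$, with $r^2\le T_1$. By \eqref{eq:volume}, the part of $(0,r^2)\times B$ where $\varrho(y)\le11\sqrt t$ contributes at most $C\int_0^{r^2}r^{n-1}t^{-1/2}dt\lesssim r^n$. On the remaining part, $w=0$ if $y\notin\Omega$.

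By Vitali's lemma, $B\cap\Omega$ is covered by balls $B_i=B(y_i,r_i)$, with $y_i\in B\cap\Omega$ and $r_i=\min\{r,\varrho(y_i)/10\}$, such that the balls $\frac15B_i$ are disjoint. The $B_i$ are interior, and $\sum r_i^n\lesssim r^n$. If $y\in B_i$, $t<r^2$ and $11\sqrt t<\varrho(y)$, then $t<r_i^2$. So the remaining part contributes at most $\sum r_i^n$.
\end{proof}

We also record a square function estimate in $\R^n$. Let $h_t$ be the heat kernel. Since $k_t=h_{t/2}*k_{t/2}$ and $\|W_{q,\sqrt t}(h_{t/2}*g)\|_2\lesssim\|g\|_2$, Plancherel's theorem gives
\begin{equation}\label{eq:square}
\int_0^\infty\|W_{q,\sqrt t}(k_t*\Psi)\|_2^2\,dt\lesssim\int_0^\infty\|k_{t/2}*\Psi\|_2^2\,dt\lesssim\|\Psi\|_2^2 .
\end{equation}

\subsection{The initial data}

\begin{proof}[Proof of Lemma~\ref{lem:data}]
Let $U_0=\D^*(F_0,G_0)$ with $\|F_0\|_{\BMO}+\|G_0\|_{\BMO}\le1$. We claim that for each ball $B=B(x,r)$, $r\le1$, there is $\FF^B$ with $\D^*\FF^B=U_0$ and
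\begin{equation}\label{eq:log}
W_{a,\rho}\FF^B(y)\lesssim\log\Bigl(2+\frac{r+|x-y|}\rho\Bigr),\qquad0<\rho\le r,\quad a\in\{2,p\}.
\end{equation}
By the John--Nirenberg inequality, \eqref{eq:log} holds for a $\BMO$ function minus its mean over $B$. This settles the first component, because $\nabla^*$ annihilates constants.

Let $c$ be the mean of $G_0$ over $B$, and recall that $G_0$ vanishes outside the Lipschitz domain $\Omega$. If $2B\not\subset\Omega$, then $|c|\lesssim1$ and we keep $G_0$. Otherwise $|c|\lesssim\log(2+\varrho(x)/r)$. We then subtract from $G_0$ the form $d\bigl(\theta(y)\,c\cdot(y-x)\bigr)$, where $\theta\in\mathscr C_c^\infty(B(x,\varrho(x)))$ is a cutoff equal to $1$ on $B(x,\varrho(x)/2)$. This form is annihilated by $\ud$. It equals $c$ on $B(x,\varrho(x)/2)$, and elsewhere it differs from $c$ by $O(|c|)=O(\log(2+|y-x|/r))$. The claim follows.

Let $U(t)=e^{-t\A}U_0=K(t)\FF^B$. For $t\le1$ and $B=B(x,\sqrt t)$, \eqref{eq:log} gives $[\FF^B]_{p,\sqrt t}(x)\lesssim1$. Corollary~\ref{cor:K}(i) then yields $W_{q,\sqrt t}\,U(t)(x)\lesssim t^{-1/2}$. Continuity in time and the bound for $t\ge1$ follow from \eqref{eq:LpLq}.

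Now let $B$ be an interior ball, $\FF^0=1_{4B}\FF^B$ and $\FF^1=\FF^B-\FF^0$. By \eqref{eq:log}, we have $\|\FF^0\|_1+\|\FF^0\|_2^2\lesssim r^n$, and $[\FF^1]_{p,\sqrt t}\lesssim(\sqrt t/r)^{\alpha/2}$ on $B$ for $t<r^2$. The two parts of Corollary~\ref{cor:K} give
\[
W_{q,\sqrt t}\,U(t)\lesssim t^{-1/2}(\sqrt t/r)^{\alpha/2}+W_{q,\sqrt t}(k_t*\FF^0)\qquad\text{on }(0,r^2)\times B .
\]
By \eqref{eq:square}, the square of the right side has integral $O(r^n)$. Lemma~\ref{lem:interior} concludes.
\end{proof}

\subsection{The Duhamel operator}

\begin{proof}[Proof of Lemma~\ref{lem:duhamel}]
Let $\|\FF\|_{\Y_T}=1$ and $f(s,y)=W_{q/2,\sqrt s}\,\FF(s)(y)$. Put $a=(q/2)'$, so that $a<p'$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator.

Let $B$ be a ball of radius $r$ with $r^2\le T_1$, and let $g(s,y)$ be measurable. Fubini's theorem, H\"older's inequality and Carleson's lemma \cite[Chapter II, \S2]{St93} give
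\begin{equation}\label{eq:carleson}
\int_0^{r^2}\!\!\int_{4B}|\FF||g|\lesssim\int_0^{r^2}\!\!\int_{5B}f\;W_{a,\sqrt s}\,g(s)\lesssim\int_{6B}\ \sup_{|x-y|<\sqrt s}W_{a,\sqrt s}\,g(s)(y)\,dx .
\end{equation}

\emph{Step 1: the time integral of the force.} For $t<T_1$ let $\beta_t=\int_0^t|\FF(s)|\,ds$. Use \eqref{eq:carleson} with $r=\sqrt t$ and with $g\in L^{p'}(B)$ independent of $s$. The supremum is then bounded by $C(\mathcal M|g|^a)^{1/a}$. Since $a<p'$, the right side is $O(|B|^{1/p}\|g\|_{p'})$. Hence
\begin{equation}\label{eq:balayage}
\|W_{p,\sqrt t}\,\beta_t\|_\infty\lesssim1 .
\end{equation}
In particular $\beta_t\in L^p$, and $\|\beta_t\|_p\to0$ as $t\to0$ by dominated convergence.

\emph{Step 2: pointwise bounds.} Let $t<T_1$. For $0<\epsilon<\epsilon'\le t/2$, \eqref{eq:contour} gives
\[
\int_\epsilon^{\epsilon'}K(t-s)\FF(s)\,ds=\frac1{2\pi i}\int_{\Gamma_t}(\lambda+\A)^{-1}\D^*\Bigl(\int_\epsilon^{\epsilon'}e^{\lambda(t-s)}\FF(s)\,ds\Bigr)d\lambda .
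\]
The inner integral is bounded pointwise by $Ce^{-t|\lambda|/4}\beta_{\epsilon'}$. By Theorem~\ref{thm:res}, the maximal function $[\,\cdot\,]_{q,\sqrt t}$ of the left side is $O(t^{-1/2}[\beta_{\epsilon'}]_{p,\sqrt t})$. This proves that the limit in \eqref{eq:mild} exists in $L^q$.

On $(t/2,t)$ we use Corollary~\ref{cor:K}(i) with $r=\sqrt t$. The singularity $(t-s)^{-(1+\kappa)/2}$ is integrable, so altogether
\begin{equation}\label{eq:pointwise}
\sqrt t\,[\Du\FF(t)]_{q,\sqrt t}\lesssim[\beta_t]_{p,\sqrt t}+\sup_{t/2<s<t}s\,[\FF(s)]_{p,\sqrt t}\lesssim1 .
\end{equation}
For $t>t_0>0$ we have $\Du\FF(t)=e^{-(t-t_0)\A}\Du\FF(t_0)+\int_{t_0}^tK(t-s)\FF(s)\,ds$. With \eqref{eq:LpLq}, this gives continuity in $\HH_q$ and, taking $t_0=\frac12$, the bound for $t\ge1$.

For the behaviour at $t=0$, let $\Phi\in{\sf D}_2(\A)$. The function $\Phi^*=\int_0^\infty|\D e^{-\tau\A}\A\Phi|\,d\tau$ dominates $|\D e^{-\tau\A}\Phi|$ for every $\tau$. By \eqref{eq:LpLq}, $\|K(\tau)\|_{L^p\to L^2}$ is integrable on $(0,\infty)$, so by duality $\|\Phi^*\|_{p'}\lesssim\|\A\Phi\|_2$. Thus $|\langle\Du\FF(t),\Phi\rangle|\lesssim\|\beta_t\|_p\|\A\Phi\|_2$, and $\Du\FF(t)\to0$ in ${\sf D}_2(\A)'$.

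\emph{Step 3: comparison with the whole space.} By Lemma~\ref{lem:interior}, it remains to bound the Carleson integral on an interior ball $B$ of radius $r$. Let $\FF^0=1_{(0,r^2)\times4B}\FF$ and $\FF^1=\FF-\FF^0$, and consider $t<r^2$.

The first inequality in \eqref{eq:pointwise} also applies to $\FF^1$, which vanishes on $(0,r^2)\times4B$. The weight in $[\,\cdot\,]$, together with \eqref{eq:balayage}, therefore gives $W_{q,\sqrt t}\,\Du\FF^1(t)\lesssim t^{-1/2}(\sqrt t/r)^\alpha$ on $B$.

Let $v(t)=\int_0^tk_{t-s}*\FF^0(s)\,ds$ and $m(s)=r^{-n}\|\FF^0(s)\|_1$. Since $m(s)\lesssim r^{-n}\int_{5B}f(s,y)\,dy$, we have $m(s)\lesssim s^{-1}$ and $\int_0^{r^2}m\lesssim1$. Corollary~\ref{cor:K}(ii) gives, on $B$,
\[
W_{q,\sqrt t}\bigl(\Du\FF^0(t)-v(t)\bigr)\lesssim(\sqrt t/r)^\alpha\int_0^t(t-s)^{-1/2}m(s)\,ds\lesssim t^{-1/2}(\sqrt t/r)^\alpha .
\]
The square of this bound has integral $O(r^n)$ over $(0,r^2)\times B$. So it suffices to prove
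\begin{equation}\label{eq:whole}
\int_0^\infty\|W_{q,\sqrt t}\,v(t)\|_2^2\,dt\lesssim r^n .
\end{equation}

\emph{Step 4: the whole space.} We use a variant of the splitting in \cite{KT01,AF17}. Write $v(t)=k_t*\Psi+I(t)$, where $\Psi=\int_0^\infty h_s*\FF^0(s)\,ds$ and
\[
I(t)=\int_0^{t/2}(k_{t-s}-k_{t+s})*\FF^0(s)\,ds+\int_{t/2}^tk_{t-s}*\FF^0(s)\,ds-\int_{t/2}^\infty k_{t+s}*\FF^0(s)\,ds .
\]
Apply \eqref{eq:carleson} to $g(s)=h_s*\phi$, with $\phi\in L^2$. The supremum is now bounded by $C\mathcal M\phi$, so $\|\Psi\|_2\lesssim r^{n/2}$. By \eqref{eq:square}, the term $k_t*\Psi$ satisfies \eqref{eq:whole}.

Let $J(s)=s\,\|W_{q/2,\sqrt s}\,\FF^0(s)\|_2$. Since $sf\le1$,
\[
\int_0^\infty J(s)^2\,\frac{ds}s\le\int_0^{r^2}\!\!\int_{5B}sf^2\le\int_0^{r^2}\!\!\int_{5B}f\lesssim r^n .
\]
We estimate the three integrands of $I(t)$ in the norm $\|W_{q,\sqrt t}\,\cdot\,\|_2$. By \eqref{eq:kernel}, the first and third kernels are dominated by radial functions of integral $O(st^{-3/2})$ and $O(s^{-1/2})$ respectively. These functions vary by a bounded factor on balls of radius $\sqrt t+\sqrt s$. So the corresponding norms are $O(t^{-3/2}J(s))$ and $O(s^{-3/2}J(s))$.

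For the second, let $1-\frac1c=\frac1p-\frac1q$, and let $(Q_j)$ be a grid of cubes of side $\sqrt t$. By \eqref{eq:kernel}, $\sum_j\|k_{t-s}\|_{L^c(Q_j)}\lesssim(t-s)^{-(1+\sigma)/2}$. Young's inequality on pairs of cubes bounds the norm by $C(t-s)^{-(1+\sigma)/2}\,t^{\sigma/2}s^{-1}J(s)$. Altogether,
\begin{gather*}
\sqrt t\,\|W_{q,\sqrt t}\,I(t)\|_2\lesssim\int_0^\infty\Theta(s/t)\,J(s)\,\frac{ds}s,\\
\Theta(z)=\min\{z,z^{-1/2}\}+1_{(\frac12,1)}(z)\,(1-z)^{-\frac{1+\sigma}2}.
\end{gather*}
Since $\sigma<1$, $\Theta$ is integrable for $dz/z$. Young's inequality on the multiplicative group $(0,\infty)$ shows that $I$ satisfies \eqref{eq:whole}, which completes the proof.
\end{proof}

\end{document}
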